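# The Range of the Photon Polarization in $b\to s\gamma$ in the Left-Right Symmetric Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon in $b\to s\gamma$ is mostly left-handed in the Standard Model (SM). In the Left-Right Symmetric Model (LRSM) the *wrong polarization* is proportional to $V^R_{ts}$, whose range has so far been explored with special forms of $V^R$ or by scans. We treat all unitary $V^R$ analytically. Up to three free phases, exactly six matrices remove the tree-level Higgs contribution to $K$, $B_d$ and $B_s$ mixing, and two of them have $|V^R_{ts}|\simeq0.996$. A topological argument shows that the left-right mixing amplitudes can be cancelled to all loop orders, at leading order in the down-type quark masses. Under a mild bound on the loop coefficients, which the box diagrams satisfy, this happens with $|V^R_{ts}|>0.97$. These amplitudes therefore lower the maximum of $|C'_{7\gamma}/C_{7\gamma}|$ by less than 3% and leave its phase free. They also exclude intermediate values of $|V^R_{ts}|$, from 0.18 to 0.98 for a 20 TeV Higgs doublet and a 5 TeV $W_R$. The polarization then lies in a small disc or in a thin ring.

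## 1 Introduction

The photon helicity in radiative $B$ decays probes the chirality of the interaction in the loop. In the SM the right-handed amplitude is suppressed by $m_s/m_b$, so a larger value would point to right-handed currents [1]. LHCb has measured the ratio of the two amplitudes with a precision of 0.05 [2].

In the LRSM [3] the helicity can flip on the internal top quark line [4]. The size of the wrong polarization then depends on which right-handed CKM matrices are compatible with meson mixing. Yu, Kou and Lü [5] studied this question using a form of $V^R$ due to Langacker and Sankar [6], with one angle and two added phases. For heavy Higgs masses of 20 and 50 TeV, their scan gave $|C'_{7\gamma}/C_{7\gamma}|$ up to $(0.5,0.35,0.25)$ for $M_{W_2}=(2,2.5,3)$ TeV.

Blanke, Buras, Gemmler and Heidsieck [7] scanned a general $V^R$. They stressed the charged Higgs loop in $b\to s\gamma$ and found a "soft" lower limit on the Higgs mass. Later studies of the polarization [8] and of the low-energy constraints [9] tie $V^R$ to $V^L$.

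In this article, we drop the ansatz and the scan, and obtain three results which to our knowledge are new.

1. We find in closed form all $V^R$ for which the three tree-level mixing amplitudes vanish.
2. We prove that a solution with $|V^R_{ts}|$ close to one survives loop corrections, even when they exceed the tree diagram. This fixes the maximal polarization.
3. We derive an inequality, valid for every unitary $V^R$, which excludes a wide interval of $|V^R_{ts}|$.

The loop functions are taken from the literature. The idea of relaxing kaon mixing through zeros of $V^R$ is found in [6]. It is also known from two-Higgs-doublet models that tree-level mixing cancels if only one of two transposed couplings is present [10]. Vector fields on the space of mixing matrices were recently used by Dolan [11] for a different purpose, the fixed points of their running.

In section 2, we set up the model. Sections 3 and 4 treat $b\to s\gamma$ and the meson mixings. We evaluate the formulae in section 5 and conclude in section 6.

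## 2 Left-Right Symmetric Model

The gauge group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with no discrete symmetry imposed. The quarks couple to one bidoublet, with

$$\langle\Phi\rangle=v\,{\rm diag}(\sin\beta,\ e^{i\omega}\cos\beta),\qquad v=174\ {\rm GeV},\qquad \tan\beta>1 .$$

The phase $\omega$ can be absorbed into $V^R$ [7], so we set it to zero. The bidoublet contains the SM Higgs doublet and a second doublet of mass $M_H\gg m_t$. We write

$$L=V^L_{\rm CKM},\quad R=V^R_{\rm CKM},\quad r=\frac{g_R}{g_L},\quad \eta=\frac{M_{W_1}^2}{M_{W_2}^2},\quad D=|\cos2\beta|,\quad \bar M=D\,M_H .$$

The indices $i,j$ run over $d,s,b$, and $k,l$ over $u,c,t$. The columns of the two matrices are $L_i$ and $R_i$. The matrix $R$ is an arbitrary element of $U(3)$. In particular, its three column phases are free physical parameters.

With $\hat m={\rm diag}(m_u,m_c,m_t)$, the flavour-changing couplings of the heavy neutral field are (appendix A)

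$$\mathcal L=-\frac{H^0}{vD}\,\bar d_{Li}\,Y_{ij}\,d_{Rj}+{\rm h.c.},\qquad Y_{ij}=a^{i\dagger}R_j,\qquad a^i\equiv\hat mL_i . \tag{2.1}$$

All three vectors $a^i$ point nearly along the top direction. We measure the deviation by

$$\varepsilon_i=\frac{|a^i_u|+|a^i_c|}{|a^i_t|}. \tag{2.2}$$

We use rounded running masses at 1 TeV [12], $(m_u,m_c,m_t)=(0.0011,\,0.53,\,150)$ GeV, and

$$|L|=\begin{pmatrix}0.974&0.225&0.0037\\0.225&0.973&0.042\\0.0086&0.041&0.999\end{pmatrix}.$$

These give $\varepsilon_d=0.0933$, $\varepsilon_s=0.0839$ and $\varepsilon_b=1.5\times10^{-4}$.

One observation will be used twice. Let the down-type masses go to zero. Both Yukawa matrices are then proportional to $\hat m$, by eq. (A.1). Written in terms of $d'_L=Ld_L$ and $d'_R=Rd_R$, the Lagrangian contains neither $L$ nor $R$, and it conserves the three quark generation numbers. The counterterms which keep the down quarks massless share these properties. Hence, **in this limit and to all loop orders, $R$ enters a Wilson coefficient only through the external right-handed down quarks.**

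## 3 The $C_{7\gamma}$ and $C'_{7\gamma}$ in the LRSM

We use the standard Hamiltonian

$$\mathcal H_{\rm eff}=-\frac{4G_F}{\sqrt2}L_{ts}^*L_{tb}\,\frac{e\,m_b}{16\pi^2}\ \bar s\,\sigma^{\mu\nu}\left(C_{7\gamma}P_R+C'_{7\gamma}P_L\right)b\,F_{\mu\nu},$$

and define $\rho=C'^{\rm NP}_{7\gamma}/C^{\rm SM}_{7\gamma}$ at the scale $\mu_b$.

By the observation above, the chirally enhanced part of $C'_{7\gamma}$ has the form $\sum_kK_kR^*_{ks}L_{kb}$. The $K_k$ do not depend on $R$, and they are proportional to $m_k$ up to loop functions. The charm term carries the relative factor $m_c|L_{cb}|/m_t=1.5\times10^{-4}$. We drop it and the up term, so that

$$\rho=\rho_0\,\frac{|L_{ts}|}{L_{ts}^*}\,R_{ts}^* . \tag{3.1}$$

At leading order, $W_L$–$W_R$ mixing and the charged Higgs loop give [4, 7]

$$\rho_0=\frac{m_t}{m_b}\,\frac{\sin2\beta}{|L_{ts}|\,C^{\rm SM}_{7\gamma}}\left[r^2\eta\,F^W+\frac{F^H}{D^2}\right]. \tag{3.2}$$

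The functions $F^{W,H}$, which include the QCD evolution, are given in appendix B. Both are negative, like $C_{7\gamma}^{\rm SM}$, so the two contributions add and $\rho_0>0$.

The corresponding shift of $C_{7\gamma}$ is suppressed relative to $\rho_0$ by $|L_{ts}R_{tb}|$ or by $m_c/m_t$. Thus $\rho$ is the new contribution to $C'_{7\gamma}/C_{7\gamma}$.

Unitarity gives $|\rho|\le\rho_0$. It remains to find which part of this disc survives the meson mixings.

## 4 Meson mixings in the LRSM

The dominant new contributions come from the left-right operators. We normalize them as

$$\mathcal H_{\rm eff}^{LR}=-\frac{A_{ij}}{v^2\bar M^2}\,(\bar d_iP_Rd_j)(\bar d_iP_Ld_j), \tag{4.1}$$

where $(ij)=(ds),(bd),(bs)$ for $K$, $B_d$, $B_s$. The operator with the other colour structure is included in $A_{ij}$ through the ratio of its matrix element to this one. Other chiralities are discussed in section 5.2.

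### 4.1 All zeros of the tree-level amplitudes

The exchange of $H^0$ gives

$$A_{ij}=Y_{ij}Y_{ji}^* . \tag{4.2}$$

**Up to column phases, exactly six matrices $R$ make all three amplitudes (4.2) vanish.** There is one for each ordering $(p,q,n)$ of $(d,s,b)$:

$$R_p\propto\hat m\,L_p,\qquad R_n\propto\hat m^{-1}L_n,\qquad R_q\perp R_p,\ R_n . \tag{4.3}$$

To show this, note that $Y$ needs a zero in each of its three pairs of transposed entries. Of the eight possible patterns, six are triangular after reordering and two are cyclic.

In a triangular pattern, $Y_{pq}=Y_{pn}=Y_{qn}=0$. The first two conditions say that $R_q$ and $R_n$ are orthogonal to $a^p$, so $R_p\propto a^p$. The last two say that $R_n$ is orthogonal to $a^p$ and $a^q$. Since $a^{i\dagger}\hat m^{-1}L_n=\delta_{in}$, this gives $R_n\propto\hat m^{-1}L_n$. Conversely, (4.3) satisfies all three conditions.

In a cyclic pattern, $Y_{12}=Y_{23}=Y_{31}=0$ for some labelling. The matrix $S=YY^\dagger$ has the entries $S_{ij}=a^{i\dagger}a^j$, independently of $R$. Define

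$$u_i=\frac{|Y_{ii}|^2}{S_{ii}}\in[0,1],\qquad c_{ij}=\frac{|S_{ij}|^2}{S_{ii}S_{jj}} .$$

The zeros imply $S_{12}=Y_{11}Y_{21}^*$ and $S_{22}=|Y_{21}|^2+|Y_{22}|^2$. Hence $c_{12}=u_1(1-u_2)$, and cyclically. Adding the three relations,

$$c_{12}+c_{23}+c_{31}=1-u_1u_2u_3-(1-u_1)(1-u_2)(1-u_3)\le1 .$$

But each $a^i$ lies within an angle $\arctan\varepsilon_i<0.1$ of the top axis, so every $c_{ij}>\cos^2 0.2>0.96$. The cyclic patterns are therefore impossible.

The six solutions are listed in table 1. Each is close to a different permutation matrix.

| $(p,q,n)$ | partners of $u_R,c_R,t_R$ | $\lvert R_{td}\rvert$ | $\lvert R_{ts}\rvert$ | $\lvert R_{tb}\rvert$ |
|---|---|---|---|---|
| $(s,b,d)$ | $d,\ b,\ s$ | $6\times10^{-8}$ | 0.9965 | 0.084 |
| $(s,d,b)$ | $b,\ d,\ s$ | 0.084 | 0.9965 | 0.002 |
| $(d,s,b)$ | $b,\ s,\ d$ | 0.9958 | 0.092 | 0.002 |
| $(d,b,s)$ | $s,\ b,\ d$ | 0.9958 | $1\times10^{-6}$ | 0.092 |
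| $(b,s,d)$ | $d,\ s,\ b$ | $6\times10^{-8}$ | $1.5\times10^{-4}$ | 1 |
| $(b,d,s)$ | $s,\ d,\ b$ | $1.5\times10^{-4}$ | $1\times10^{-6}$ | 1 |

*Table 1. The matrices without tree-level $K$, $B_d$ and $B_s$ mixing.*

The first two solutions have

$$|R_{ts}|=\frac{m_t|L_{ts}|}{\sqrt{\sum_km_k^2|L_{ks}|^2}},$$

with an arbitrary phase, whatever the value of $M_H$. The first one is

$$|R|\simeq\begin{pmatrix}1&4\times10^{-5}&4.8\times10^{-4}\\4.8\times10^{-4}&0.084&0.9965\\6\times10^{-8}&0.9965&0.084\end{pmatrix}. \tag{4.4}$$

It lies near the family of [5], but outside it. That family has $R_{cd}=R_{td}=0$, so $|Y_{sd}|=m_u|L_{us}|$ cannot vanish. At large $|R_{ts}|$ a kaon amplitude then remains, and $\epsilon_K$ restricts the phases.

### 4.2 Loop corrections

By the observation of section 2, $A_{ij}$ is linear in $R_j$ and in $R_i^*$ to all orders, with coefficients independent of $R$. No component of the $a^i$ vanishes, so we can always write

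$$A_{ij}=\sum_{k,l}g^{ij}_{kl}\,\big(a^{i*}_kR_{kj}\big)\big(a^j_lR^*_{li}\big). \tag{4.5}$$

The tree diagram has $g_{kl}=1$. Loop corrections make the $g_{kl}$ depend on flavour, and then the amplitude no longer factorizes as in (4.2).

We allow the $g_{kl}$ to be complex and different for each meson. For the $K$ and $B_s$ systems we assume only that $g_{tt}\neq0$ and

$$|g_{tl}|,\ |g_{lt}|\le G_1|g_{tt}|,\qquad |g_{kl}|\le G_2|g_{tt}|\qquad(k,l=u,c). \tag{4.6}$$

Nothing is assumed about the $B_d$ system.

Appendix B checks (4.6) for the tree diagram plus the $W_1W_2$ box. For $M_{W_2}\ge2$ TeV, the values $(G_1,G_2)=(2,20)$ hold at any $M_H$, even if the box dominates. The values $(1.2,3)$ hold if in addition $r\bar M\le4M_{W_2}$.

We now derive the inequality on which the remaining results rest. Put $|R_{ts}|=\cos\theta$, and consider angles with $G_1\varepsilon_d\tan\theta<1$. For $i=d,b$ define

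$$h^i_l=\sum_k\frac{g^{is}_{kl}}{g^{is}_{tt}}\,a^{i*}_kR_{ks},\qquad\text{so that}\qquad A_{is}=g^{is}_{tt}\sum_lh^i_l\,a^s_l\,R^*_{li}.$$

Since $|R_{us}|$ and $|R_{cs}|$ are at most $\sin\theta$, eq. (4.6) gives

$$|h^i_t|\ge|a^i_t|\,(\cos\theta-G_1\varepsilon_i\sin\theta)>0,\qquad |h^i_{u,c}|\le|a^i_t|\,(G_1\cos\theta+G_2\varepsilon_i\sin\theta). \tag{4.7}$$

Introduce the normalized amplitudes

$$\alpha_i\equiv\frac{A_{is}}{g^{is}_{tt}\,h^i_t\,a^s_t}=R^*_{ti}+\sum_{l=u,c}\frac{h^i_l\,a^s_l}{h^i_t\,a^s_t}\,R^*_{li}.$$

We regard $\vec\alpha=(\alpha_d,\alpha_b)$ and $\vec t=(R^*_{td},R^*_{tb})$ as vectors in $\mathbb C^2$. Unitarity gives $\|\vec t\,\|=\sin\theta$ and $\|(R_{ld},R_{lb})\|\le1$. Using (4.7), $\varepsilon_b<\varepsilon_d$ and the triangle inequality, we obtain

$$\|\vec\alpha-\vec t\,\|\le w(\theta)\equiv\varepsilon_s\,\frac{G_1+G_2\,\varepsilon_d\tan\theta}{1-G_1\,\varepsilon_d\tan\theta}. \tag{4.8}$$

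### 4.3 Cancellation to all orders

**If $\sin\theta_0>w(\theta_0)$ for some angle $\theta_0$ in the above range, there is a unitary $R$ with $|R_{ts}|>\cos\theta_0$ for which $A_{ds}=A_{bd}=A_{bs}=0$. Its three column phases are arbitrary.**

We use the Poincaré–Hopf theorem in the following form [13]. If a smooth vector field on a compact manifold points strictly inward along the boundary, and the Euler characteristic $\chi$ is non-zero, then the field has a zero.

Let $\mathcal F=U(3)/U(1)^3$ be the space of matrices $R$ modulo column phases. Let $N\subset\mathcal F$ be the region $\theta\le\theta_0$. In $N$, the ratios $(R_{us},R_{cs})/R_{ts}$ fill a closed four-dimensional ball. For each point of the ball, the choice of $R_d$ in the plane orthogonal to $R_s$ is a two-sphere, and $R_b$ is then fixed. Thus $\chi(N)=1\times2=2$.

On $N$, define an anti-Hermitian matrix $X(R)$ with zero diagonal by

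$$X_{ds}=\alpha_dR_{ts},\qquad X_{bs}=\alpha_bR_{ts},\qquad X_{bd}=A_{bd}.$$

It is smooth by (4.7). Under $R_j\to e^{i\phi_j}R_j$ we have $\alpha_i\to e^{-i\phi_i}\alpha_i$, and hence $X_{ij}\to e^{i(\phi_j-\phi_i)}X_{ij}$. Therefore

$$\dot R=R\,X(R)$$

defines a vector field on $N$. It vanishes exactly where $X=0$, which is where all three amplitudes vanish.

Along this field, $\dot R_{ts}=R_{ts}\sum_{i=d,b}R_{ti}\alpha_i$. By (4.8) and the Cauchy–Schwarz inequality,

$$\frac{d}{d\tau}|R_{ts}|^2=2\cos^2\theta\ {\rm Re}\big(\vec t^{\,\dagger}\vec\alpha\big)\ \ge\ 2\cos^2\theta\,\sin\theta\,\big[\sin\theta-w(\theta)\big].$$

This is positive at $\theta=\theta_0$, so the field points inward. It therefore has a zero inside $N$. A zero is a point of $\mathcal F$, so the column phases are unconstrained. This completes the proof.

The same construction works on all of $\mathcal F$ with $X_{ij}=A_{ij}$. Since $\chi(\mathcal F)=6$, a common zero exists somewhere even without the assumption (4.6). That assumption is needed only to locate it near $|R_{ts}|=1$.

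### 4.4 The excluded interval of $|V^R_{ts}|$

Suppose the data limit the coefficient in (4.1) to $1/\Lambda_s^2$ for $B_s$ and to $1/\Lambda_K^2$ for $K$. Define $M_{\rm eff}^2=\bar M^2/|g_{tt}|$, using the smaller $|g_{tt}|$ of the two systems, and

$$\delta_b=\frac{v^2M_{\rm eff}^2}{\Lambda_s^2\,m_t^2|L_{tb}L_{ts}|},\qquad \delta_d=\frac{v^2M_{\rm eff}^2}{\Lambda_K^2\,m_t^2|L_{td}L_{ts}|}.$$

By (4.7), these limits imply $|\alpha_i|\le\delta_i/(\cos\theta-G_1\varepsilon_i\sin\theta)$. By (4.8), $\|\vec\alpha\|\ge\sin\theta-w(\theta)$. Hence **every allowed unitary matrix with $G_1\varepsilon_d\tan\theta<1$ satisfies**

$$E(\theta)\equiv\sin\theta-w(\theta)-\left[\sum_{i=d,b}\frac{\delta_i^2}{(\cos\theta-G_1\varepsilon_i\sin\theta)^2}\right]^{1/2}\le0 . \tag{4.9}$$

The function $E$ is concave on this range, for three reasons:

- $\sin\theta$ is concave.
- $w$ is an increasing convex function of the convex function $\tan\theta$.
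- The last term is the Euclidean norm of two positive convex functions, each a multiple of a shifted secant.

Consequently, if $E>0$ at two angles, the whole interval between them is excluded, for all values of the other eight parameters of $R$.

## 5 Numerical Analysis

All numbers below follow by substitution into the formulae above.

### 5.1 $C'_{7\gamma}/C_{7\gamma}$

With the inputs of appendix B, eq. (3.2) becomes

$$\rho_0\simeq\sin2\beta\left[0.68\,r^2\left(\frac{5\ {\rm TeV}}{M_{W_2}}\right)^2+\frac{f_H}{\cos^22\beta}\right], \tag{5.1}$$

where $f_H=1.4,\ 0.37,\ 0.064$ for $M_H=10,\ 20,\ 50$ TeV. Table 2 gives some values.

| $\tan\beta$ | $M_H$ | $M_{W_2}=5$ TeV | $M_{W_2}=10$ TeV | $M_{W_2}\to\infty$ |
|---|---|---|---|---|
| 10 | 20 TeV | 0.21 | 0.11 | 0.08 |
| 10 | 50 TeV | 0.15 | 0.05 | 0.01 |
| 3 | 20 TeV | 0.75 | 0.45 | 0.35 |
| 3 | 50 TeV | 0.47 | 0.16 | 0.06 |

*Table 2. The radius $\rho_0$ for $g_R=g_L$.*

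The numerical formula of [5] omits the second term of (5.1) and has 0.38 in place of 0.68. We take $m_t/m_b$ at a common scale and use a smaller $|L_{ts}|$. This change of normalization is not part of our new results.

The value of $f_H$ is a leading-order one. Matching at $m_t$ instead of $M_H$ doubles it at 20 TeV. The results of section 4 do not depend on $\rho_0$.

### 5.2 Meson mixings

For $(G_1,G_2)=(2,20)$, the choice $\sin\theta_0=0.24$ gives $w=0.216$. For $(1.2,3)$, the choice $\sin\theta_0=0.12$ gives $w=0.105$. By section 4.3, the three amplitudes then vanish at some $|R_{ts}|>0.97$ and $|R_{ts}|>0.99$, respectively.

Combining this with (3.1), the largest polarization compatible with the left-right amplitudes obeys

$$\boxed{\,0.97\,\rho_0<\max|\rho|\le\rho_0\quad\text{for every value of }\arg\rho .\,} \tag{5.2}$$

This holds however tight the limits on these amplitudes become.

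For the excluded interval we adopt $\Lambda_s=600$ TeV and $\Lambda_K=1.2\times10^4$ TeV, for coefficients at 1 TeV and with any phase. These values roughly allow 20% of the SM $B_s$ amplitude and all of $\Delta M_K$; see [14] for bounds of this type. We impose them on the left-right amplitudes alone. Then

$$(\delta_b,\delta_d)=(0.0365,\ 0.0106)\times\left(\frac{M_{\rm eff}}{20\ {\rm TeV}}\right)^2 .$$

The box adds to the tree diagram, so $M_{\rm eff}\le\bar M\le M_H$. The results are shown in table 3. Each row also applies to all smaller $M_{\rm eff}$.

| $(G_1,G_2)$ | $M_{\rm eff}$ | excluded $\lvert V^R_{ts}\rvert$ | $E$ at the two ends |
|---|---|---|---|
| $(1,1)$, tree level | 20 TeV | 0.13 – 0.99 | 0.09, 0.02 |
| $(1.2,3)$ | 20 TeV | 0.18 – 0.98 | 0.14, 0.05 |
| $(2,20)$ | 20 TeV | 0.45 – 0.95 | 0.04, 0.04 |
| $(1.2,3)$ | 50 TeV | 0.40 – 0.90 | 0.10, 0.05 |

*Table 3. Intervals excluded by eq. (4.9).*

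The first row is close to optimal. Table 1 contains exact solutions at 0.092 and 0.9965, which no mixing limit can exclude.

We next estimate the operators not contained in (4.1), for the matrix (4.4) with $M_H=20$ TeV and $D\simeq1$. These are order-of-magnitude estimates, and the proofs do not use them.

- The purely left-handed operator changes by a relative amount of order $\tan^22\beta\;m_t^2/M_H^2$, up to a logarithm.
- The purely right-handed operator has a coefficient of about $(m_t^2R_{tb}^*R_{ts}/v^2)^2/(64\pi^2M_H^2)$. This is $2\times10^{-4}$ of the SM coefficient for $B_s$.
- Scalar operators of equal chirality have coefficients of order $\lambda Y_{ij}^2/M_H^4$, where $\lambda$ is a combination of quartic couplings. This is about $10^{-3}\lambda$ of the SM coefficient for $B_s$. It can matter for $\epsilon_K$, where it is cancelled by a rotation of $R$ of order $10^{-5}\lambda$.

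Appendix C proves that any sufficiently small extra contribution can be cancelled by such a rotation. This includes the corrections from the down-type quark masses.

No symmetry enforces the alignment (4.3). At $\bar M=20$ TeV, $B_s$ mixing tolerates rotations of about 0.04 away from (4.4), and $\Delta M_K$ tolerates about 0.01. The $\epsilon_K$ bound of [14] fixes one real combination to about $2\times10^{-5}$.

### 5.3 Impact of the photon polarization measurements

For $g_R=g_L$, $M_H\le20$ TeV and $M_{W_2}\ge5$ TeV, the second row of table 3 applies. It leaves only two possibilities:

$$|\rho|<0.18\,\rho_0\qquad\text{or}\qquad0.98\,\rho_0<|\rho|\le\rho_0 . \tag{5.3}$$

For the ratio of the right- and left-handed amplitudes, LHCb finds a real part of $0.05\pm0.05$ and an imaginary part of $0.01\pm0.05$ [2]. After subtracting the SM value of about 0.02, this means $|\rho|\lesssim0.16$ at 95% confidence level. For $M_H=20$ TeV we draw three consequences.

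- At $\tan\beta=10$ and $M_{W_2}=5$ TeV, the ring lies at $|\rho|\simeq0.21$ and is disfavoured. What remains is $|\rho|<0.04$, four times below the direct limit.
- At $\tan\beta=10$ and $M_{W_2}=10$ TeV, either $|\rho|<0.02$ or $|\rho|\simeq0.11$. A modest gain in precision would test the ring.
- At $\tan\beta=3$, the ring is excluded for every $M_{W_2}\ge5$ TeV, because the Higgs loop alone gives 0.35.

The two solutions on the ring can be distinguished in $b\to d\gamma$. There the analogue of $|\rho|$ is $\rho_0|L_{ts}R_{td}/L_{td}|$. It is negligible for $(s,b,d)$ and equals $0.4\,\rho_0$ for $(s,d,b)$.

### 5.4 Direct searches and other constraints

The matrix (4.4) has $|R_{ud}|\simeq1$. The $W_2$ is then produced at the LHC at nearly the usual rate, but it decays to $t\bar s$ and $c\bar b$ instead of $t\bar b$. The solution $(s,d,b)$ has $|R_{ud}|\simeq0.02$, and such textures weaken the direct limits [15]. In both cases the second term of (5.1) keeps the polarization observable when $W_2$ is out of reach.

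Tree-level $D^0$ mixing is governed by $U=L\hat m_dR^\dagger$ (appendix A). With $(m_d,m_s,m_b)=(0.0025,\,0.047,\,2.4)$ GeV, the matrix (4.4) gives $|U_{uc}|\le0.010$ GeV and $|U_{cu}|\le6.2\times10^{-4}$ GeV. The coefficient is at most about $1/(7\times10^4\bar M)^2$. This satisfies the bound $1/(1.5\times10^4\ {\rm TeV})^2$ of [14] already at $\bar M=1$ TeV.

We have not performed a global fit, and $\Delta F=0,1$ observables can restrict the phases [16]. For (4.4), the free phase of $R_d$ can make $L_{ud}^*R_{ud}$ real. This removes the leading tree-level contributions to $\epsilon'/\epsilon$ and to the neutron electric dipole moment. The top loop also induces strange quark dipole moments proportional to $|L_{ts}|^2\,{\rm Im}\,\rho$, which may limit the imaginary part of $\rho$.

## 6 Conclusions

In this work, we determined how far meson mixing restricts the wrong photon polarization in the LRSM when the right-handed CKM matrix is arbitrary.

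The tree-level amplitudes of $K$, $B_d$ and $B_s$ mixing vanish for exactly six matrices, up to column phases. Two of them give 99.6% of the polarization allowed by unitarity. The cancellation of the left-right amplitudes persists to all loop orders at leading order in the down-type masses. Under the bound (4.6), which we checked for the box diagrams, the maximal polarization lies between $0.97\rho_0$ and $\rho_0$ for every phase.

For Higgs masses of a few tens of TeV or less, intermediate values of $|V^R_{ts}|$ are excluded. A signal in this regime would mean either that $|V^R_{ts}|$ is small and $\rho_0$ large, or that the partner of the right-handed top quark is almost purely the strange quark.

## A Yukawa interactions

The Yukawa Lagrangian is $-\bar Q_L(y\Phi+\tilde y\tilde\Phi)Q_R+{\rm h.c.}$ With $s=\sin\beta$ and $c=\cos\beta$, the mass matrices are $M_u=v(sy+c\tilde y)$ and $M_d=v(cy+s\tilde y)$. Hence

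$$y=\frac{sM_u-cM_d}{vD},\qquad\tilde y=\frac{sM_d-cM_u}{vD}. \tag{A.1}$$

The doublet without a vacuum value couples to $d_R$ and $u_R$ through the orthogonal combinations

$$sy-c\tilde y=\frac{M_u-\sin2\beta\,M_d}{vD},\qquad s\tilde y-cy=\frac{M_d-\sin2\beta\,M_u}{vD},$$

in agreement with [17]. In the mass basis, the terms with $\sin2\beta$ give flavour-diagonal neutral couplings. The remaining terms give $Y=L^\dagger\hat mR$ for the down quarks and $U=L\hat m_dR^\dagger$ for the up quarks, where $\hat m_d={\rm diag}(m_d,m_s,m_b)$.

## B Loop functions

**Dipole coefficients.** With $x=m_t^2/M_{W_1}^2$ and $z=m_t^2/M_H^2\ll1$, the functions are [4, 7]

$$F_7^W=\frac{-5x^2+31x-20}{12(x-1)^2}-\frac{3x^2-2x}{2(x-1)^3}\ln x,\qquad F_8^W=-\frac{x^2+x+4}{4(x-1)^2}+\frac{3x\ln x}{2(x-1)^3},$$

$$F_7^H\simeq\frac z3\left(\ln z+\frac34\right),\qquad F_8^H\simeq\frac z2\left(\ln z+\frac32\right).$$

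Leading-logarithmic evolution to $\mu_b=5$ GeV gives $F=\eta_7F_7+\eta_8F_8$. We take $m_t/m_b=60$ and $C_{7\gamma}^{\rm SM}=-0.30$.

The $W$ loop is matched at $m_t=163$ GeV. There $(\eta_7,\eta_8)=(0.624,0.101)$ and $(F_7^W,F_8^W)=(-0.80,-0.36)$.

The Higgs loop is matched at $M_H$. For $M_H=10,\ 20,\ 50$ TeV we use $m_t=130,\ 126,\ 121$ GeV, $\eta_7=0.46,\ 0.44,\ 0.42$ and $\eta_8=0.13$.

**Box diagrams.** For $\eta\ll1$, the Feynman-gauge $W_1W_2$ box of [5, 7] adds to the tree diagram as

$$g_{kl}=1+B\,f_{kl},\qquad B=\frac{g_R^2\bar M^2}{32\pi^2M_{W_2}^2},$$

$$f_{kl}=\ln\frac1\eta-\frac{\varphi(x_k)-\varphi(x_l)}{x_k-x_l},\qquad \varphi(x)=\frac{x(4-x)\ln x}{1-x}.$$

Here $x_k=m_k^2/M_{W_1}^2$, and the quotient is a derivative for $k=l$. With the low-scale masses $(0.002,\,1.27,\,163)$ GeV,

$$f_{kl}-\ln\frac1\eta=-1.9,\ \ -0.05,\ \ 29,\ \ 33,\ \ 81\qquad\text{for}\quad kl=tt,\ \ tc\text{ or }tu,\ \ cc,\ \ uc,\ \ uu .$$

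For $M_{W_2}\ge2$ TeV we have $\ln(1/\eta)\ge6.4$, so all $f_{kl}$ are positive. For any $B$, the two ratios in (4.6) are then below 1.5 and 19.5. If $r\bar M\le4M_{W_2}$, then $B\le0.022$ and they are below 1.04 and 2.7.

This check omits the flavour dependence of the QCD corrections and the charged Higgs boxes, which are loop corrections to the tree term. Following [7], it also omits the vertex and self-energy graphs that restore gauge invariance [18]. All of these have the form (4.5), so they can only change $g_{tt}$ and the values of $G_1$ and $G_2$.

## C Stability of the six solutions

Take the solution $(p,q,n)$ with fixed column phases. Then $Y$ is lower triangular, and its diagonal entries are non-zero because $\det Y\ne0$.

Its three lower entries are also non-zero. Indeed,

$$S_{qp}=Y_{qp}Y_{pp}^*,\qquad S_{np}=Y_{np}Y_{pp}^*,\qquad(S^{-1})_{nq}=-\frac{Y_{nq}}{|Y_{nn}|^2\,Y_{qq}} .$$

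The off-diagonal entries of $S=L^\dagger\hat m^2L$ are dominated by the top term, and those of $S^{-1}=L^\dagger\hat m^{-2}L$ by the up term. None of them vanishes.

Now vary $R\to Re^X$, with $X$ anti-Hermitian and of zero diagonal. To first order, the three upper entries of $Y$ become

$$\delta Y_{pq}=Y_{pp}X_{pq},\qquad\delta Y_{pn}=Y_{pp}X_{pn},\qquad\delta Y_{qn}=Y_{qq}X_{qn}+Y_{qp}X_{pn}.$$

This linear map is invertible. Each $\delta A_{ij}$ is one of these entries, or its conjugate, times a non-zero factor from the lower entries. The Jacobian of the three complex amplitudes with respect to the six real parameters in $X$ is therefore non-singular.

By the implicit function theorem, any sufficiently small smooth addition to the three mixing amplitudes is cancelled by a unique small $X$. The addition may come from operators of any chirality.
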